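\documentclass[11pt,letterpaper]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Int}{\mathbf{Int}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dB}{d_{\mathrm B}}
\newcommand{\dBp}{d_{\mathrm B}^{+}}
\newcommand{\dI}{d_{\mathrm I}}
\newcommand{\dU}{d_{\mathrm U}}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\dFD}{d_{\mathrm{FD}}}
\newcommand{\dG}{d_{\mathrm I}^{\mathrm{dynG}}}
\newcommand{\dM}{d_{\mathrm I}^{\mathrm{dynM}}}
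\newcommand{\gap}{\mathrm{gap}}
\newcommand{\barc}{\mathrm{barc}}
\newcommand{\reeb}{\mathrm{Reeb}}

\title{Optimal Stability and Isometry Theorems\\ for Barcodes of Dynamic Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim and M\'emoli summarize the clusters of a time-varying graph by a formigram, a Reeb graph and a barcode. They prove that the bottleneck distance between barcodes is at most twice the interleaving distance between the inputs. We lower this factor to the optimal value $1$, for dynamic graphs and for dynamic metric spaces, and we determine in which sense stability can be reversed.

For formigrams whose points are present at all times, the bottleneck distance \emph{equals} the formigram interleaving distance in a ball of explicit and optimal radius around every formigram. For Reeb graphs, and for arbitrary formigrams once lifespans are recorded, it is locally within a sharp factor $3$ of the universal distance. This improves the factor $22$ of Carri\`ere and Oudot. Along every continuous path, the bottleneck, interleaving and universal lengths coincide. In particular, the intrinsic bottleneck distance between Reeb graphs is the Reeb graph edit distance.

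Finally, no efficiently computable distance has such a converse globally unless $P=NP$: the interleaving distances above, and the Gromov--Hausdorff distance, are NP-hard to approximate within any constant factor.
\end{abstract}

\tableofcontents

\section{Introduction}

Clusters in a swarm or in a mobile network merge and split as time passes. Building on the trajectory grouping structure of Buchin et al.~\cite{buchin}, Kim and M\'emoli \cite{KM} record these events through the pipeline
\[
\text{dynamic metric space}\ \to\ \text{dynamic graph}\ \to\ \text{formigram}\ \to\ \text{Reeb graph}\ \to\ \text{barcode}.
\]
Their stability theorem bounds the bottleneck distance $\dB$ at the end of the pipeline by the interleaving distances at the earlier stages:
\begin{equation}\label{eq:KM}
\dB\leq 2\,\dI\leq 2\,\dG\leq 2\,\dM .
\end{equation}
Here $\dI$, $\dG$ and $\dM$ compare formigrams, dynamic graphs and dynamic metric spaces, respectively. They also show that the \emph{persistence clustergram}, which for a saturated formigram is the barcode annotated with merging and disbanding events, is a complete invariant.

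Our first aim is to find the best constant in (\ref{eq:KM}). Our second aim is to turn the inequality into an equality. A global equality is impossible, since different formigrams can share a barcode. We show that equality does hold locally for the formigrams that come from dynamic metric spaces, and that it holds along paths in general.

\paragraph{Contributions.} Let $\gap(F)$ be the least distance between two critical points of a formigram or Reeb graph $F$. Let $\dU$ be the largest pseudometric on these objects that is bounded by $\dG$. On compact connected Reeb graphs, $\dU$ turns out to be the universal (edit) distance of \cite{BLM}.

\begin{itemize}[leftmargin=*]
\item We prove $\dB\leq\dG\leq\dM$, and the constant $1$ is optimal. This cannot be obtained by passing through formigrams, where the factor $2$ is sharp. See \textbf{Theorem \ref{thm:stability}} and \textbf{Example \ref{ex:constants}}.

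\item We prove a local isometry theorem. If all lifespans equal $\R$ and $\dI(\theta,\theta')<\gap(\theta)/4$, then
\[\dB(\theta,\theta')=\dI(\theta,\theta').\]
Thus near $\theta$ the barcode measures the interleaving distance exactly, without the annotations of the clustergram. The constant $1/4$ is optimal. See \textbf{Theorem \ref{thm:isometry}}.

\item Near any Reeb graph we have $\dB\leq\dU\leq 3\,\dB$, and both constants are optimal. The same holds for arbitrary formigrams if the set of lifespans is recorded with the barcode. See \textbf{Theorem \ref{thm:local}}.

\item Every continuous path of Reeb graphs has the same length for $\dB$, $\dI$ and $\dU$. Hence the intrinsic bottleneck and interleaving distances both equal $\dU$. Again the same holds for formigrams with their lifespans. See \textbf{Theorem \ref{thm:length}}.

\item The inapproximability results of \cite{KM}, stated there for factors below $6$, hold for every constant factor. So does NP-hardness of approximation for the Reeb graph interleaving distance and for the Gromov--Hausdorff distance. See \textbf{Theorem \ref{thm:hard}}.
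\end{itemize}
The first result has the full generality of \cite{KM}. The converse results assume finitely many critical points.

\paragraph{Other related work.} The factor $2$ in (\ref{eq:KM}) comes from the algebraic stability theorems of Botnan and Lesnick \cite{BL} and Bjerkevik \cite{Bj}. Levelset barcodes of two functions on one space are stable with constant $1$ \cite{CdSM}, and Theorem \ref{thm:stability} shows that dynamic graphs behave in the same way. Its proof uses the interpolation method of \cite{CEM}, in a form close to \cite[Section 5]{BLM}. The formigram distance is studied further in \cite{KMS}, and the pipeline is applied to Bayesian networks in \cite{BR}.

The closest precedent for our converse results is due to Carri\`ere and Oudot \cite{CO}. They proved that $\dFD\leq 22\,\dB$ near any Reeb graph, where $\dFD\leq\dU$ is the functional distortion distance of \cite{BGW}. They deduced that the corresponding intrinsic metrics agree up to constants. Our proof of Theorem \ref{thm:local} follows their plan of first simplifying and then merging critical values. It uses a different simplification, modeled on the truncated smoothing of \cite{CMO}.

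Bauer, Bjerkevik and Fluhr \cite{BBjF} found the sharp global constants between $\dI$, $\dFD$ and $\dU$. Bauer, Botnan and Fluhr \cite{BBoF} showed that $\dI$ is not intrinsic on Reeb graphs. For merge trees, Beers and Grindstaff \cite{BG} proved that bottleneck and interleaving lengths agree, as conjectured in \cite{Gas}. Theorem \ref{thm:length} extends their result to all Reeb graphs. An analogue for rectangle-decomposable modules appears in \cite{AN}.

For the Gromov--Hausdorff distance, the best earlier hardness factor that we know of is $3$ \cite{Ag,Sch}. See \cite{BGP} for recent results on unweighted graphs.

\paragraph{Outline.} Section \ref{sec:prelim} recalls the objects and distances. Section \ref{sec:stability} proves stability with constant $1$. Section \ref{sec:local} contains the two local converses, and Section \ref{sec:length} treats lengths of paths. Section \ref{sec:hard} concerns complexity, and Section \ref{sec:conclusion} lists what remains open. Two supporting proofs are in Appendix \ref{sec:details}.

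\section{Preliminaries}\label{sec:prelim}

Sections \ref{sec:objects} and \ref{sec:distances} recall the objects and distances of \cite{KM} in a form suited to our proofs. Section \ref{sec:barcodes} collects the facts about barcodes that we use.

Let $\Int$ be the poset of nonempty compact real intervals. For a closed set $T\subset\R$, let $T^\eps$ be its closed $\eps$-neighborhood, and put $[t]^\eps:=[t-\eps,t+\eps]$. We write $\dH$ for the Hausdorff distance, with $\dH(\emptyset,\emptyset)=0$. Distances may be infinite.

\subsection{Dynamic graphs, formigrams and Reeb graphs}\label{sec:objects}

\begin{definition}[Dynamic graphs]
A \emph{dynamic graph (DG)} $G$ over a nonempty finite set $X$ assigns to each $e=\{x,x'\}\subset X$, with $x=x'$ allowed, a locally finite union $T_G(e)$ of closed intervals. We require that the \emph{lifespan} $I_x:=T_G(\{x\})$ be a nonempty interval and that $T_G(\{x,x'\})\subset I_x\cap I_{x'}$. For an interval $J$, the graph $G(J)$ consists of the vertices and edges $e$ such that $T_G(e)$ meets $J$. We write $G(t)$ for $G([t,t])$.
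\end{definition}

The \emph{formigram} $\theta$ of $G$ sends $J\in\Int$ to the partition of the vertices of $G(J)$ into components. Subpartitions of $X$ are ordered by refinement, and $\theta(J)=\bigvee_{t\in J}\theta(t)$. We call $\theta$ \emph{saturated} if all lifespans are equal, and \emph{$\R$-saturated} if they all equal $\R$.

Regarding $\theta(J)$ merely as a set gives the \emph{Reeb graph} $\reeb(\theta)$. It is equivalent to a topological graph with a height function \cite{dSMP}, whose part over $J$ has the same components as $G(J)$. We identify isomorphic Reeb graphs.

A \emph{summary} $F$ is a formigram or a Reeb graph. A point $c$ is \emph{critical} for $F$ if, for all small $\eta>0$, one of the arrows $F(c-\eta)\to F([c]^\eta)\leftarrow F(c+\eta)$ is not an isomorphism. The \emph{gap} of $F$ is the least distance between two critical points, or $\infty$ if there are fewer than two.

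\begin{convention}\label{conv:finite}
Except in the first two claims of Theorem \ref{thm:stability}, each $T_G(e)$ is a finite union of intervals and each summary has finitely many critical points.
\end{convention}

Every formigram comes from a DG: join two points whenever they share a block. Every nonempty Reeb graph also does: take its closed cells as vertices, and join two cells at the heights of their common points.

A \emph{dynamic metric space (DMS)} is a finite set $X$ with pseudometrics $d_X(t)$ that depend continuously on $t\in\R$. It is \emph{tame} if the level sets of each function $d_X(\cdot)(x,x')$ have finitely many components in each bounded interval. For a scale $\delta\geq0$, the \emph{Rips graph} of a tame DMS is the DG with $T(\{x,x'\})=\{t:d_X(t)(x,x')\leq\delta\}$. Its formigram is $\R$-saturated.

\subsection{Interleaving and universal distances}\label{sec:distances}

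Two functors $F,F'$ on $\Int$ are \emph{$\eps$-interleaved} if there are natural maps $F(J)\to F'(J^\eps)$ and $F'(J)\to F(J^\eps)$ whose composites are the structure maps. The infimal $\eps$ defines $\dI$ on Reeb graphs. For formigrams over one set, the condition says that
\[\theta(t)\leq\theta'([t]^\eps)\quad\text{and}\quad\theta'(t)\leq\theta([t]^\eps)\quad\text{for all }t.\]

A \emph{tripod} between $X$ and $Y$ is a pair of surjections $X\leftarrow Z\to Y$ from a finite set. The pullback of $G$ along $\varphi:Z\to X$ is given by $T_{\varphi^*G}(e)=T_G(\varphi(e))$, and formigrams and DMSs are pulled back likewise. Pulling back does not change the Reeb graph, the critical points, or the set of lifespans. Each of the following distances is the least $\eps$ for which the two pullbacks along some tripod satisfy the stated condition.
\begin{itemize}[leftmargin=*]
\item $\dI$ on formigrams: they are $\eps$-interleaved.
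\item $\dG$ on DGs: $\dH(T_G(e),T_{G'}(e))\leq\eps$ for all $e$.
\item $\dM$ on DMSs: $\min_{s\in[t]^\eps}d(s)(z,z')\leq d'(t)(z,z')$ for all $t,z,z'$, and symmetrically.
\end{itemize}
By \cite{KM} these are pseudometrics, and along the pipeline, at any scale $\delta$,
\begin{equation}\label{eq:chain}
\dI(\reeb(\theta),\reeb(\theta'))\leq\dI(\theta,\theta')\leq\dG\leq\dM.
\end{equation}

\begin{definition}[Universal distance]
For two formigrams, or two Reeb graphs, $\dU(F,F')$ is the infimum of $\sum_i\dG(G_i,G_i')$ over all chains $F=F_0,\dots,F_n=F'$ and all DGs $G_i,G_i'$ with summaries $F_{i-1},F_i$.
\end{definition}

This is the largest pseudometric on summaries that is bounded by $\dG$. In particular $\dI\leq\dU$.

\subsection{Barcodes}\label{sec:barcodes}

Linearizing the Reeb graph of $F$ over a field gives a zigzag module. Its barcode $\barc(F)$ is a locally finite multiset of real intervals, called \emph{bars}. A component of $G([s,t])$ is \emph{full} if it contains a vertex alive at $s$ and a vertex alive at $t$. We use the following known facts.
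\begin{enumerate}[label=(B\arabic*)]
\item The number of bars containing $J\in\Int$ equals the number of full components of $G(J)$ \cite[Corollary 4.10]{KM21}.
\item The linearized functor on $\Int$ is a direct sum of interval modules, one for each bar \cite{BL}. The module of a bar with endpoints $a\leq b$ is supported on the intervals $[s,t]$ that satisfy two conditions. The first is $t\geq a$ if the bar contains $a$, and $s>a$ otherwise. The second is $s\leq b$ if the bar contains $b$, and $t<b$ otherwise.
\item The finite endpoints of bars are exactly the critical points of the Reeb graph. This holds because a map of sets is bijective if and only if its linearization is.
\end{enumerate}

\begin{definition}[Bottleneck distance]\label{def:bottleneck}
An \emph{$\eps$-matching} is a partial bijection between two barcodes with two properties. Corresponding endpoints of matched bars are within $\eps$ and are both open or both closed. Unmatched bars are non-compact and have length at most $2\eps$. We write $\dB(F,F')$ for the infimal $\eps$ for which $\barc(F)$ and $\barc(F')$ admit an $\eps$-matching.
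\end{definition}

This pseudometric is at least as large as the one in \cite{KM}, which ignores the type of an endpoint and allows short compact bars to be unmatched. The requirement on compact bars follows \cite{BBoF}; without it a one-point Reeb graph could be moved at no cost. The two versions agree for $\R$-saturated formigrams, all of whose bars are open.

Bjerkevik \cite{Bj} proved that an $\eps$-interleaving of modules as in (B2) yields a matching of their summands in which matched summands are $\eps$-interleaved and the others are $\eps$-interleaved with zero. By the description of such summands in \cite{BL}, this gives $\dB\leq2\,\dI$ for Definition \ref{def:bottleneck} as well.

A point can be born and die inside a block without affecting the barcode, so for formigrams we also record lifespans. Let $\Lambda(\theta)$ be the set of lifespans of $\theta$, with two lifespans compared by $\dH$. Put
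\[\dBp(\theta,\theta'):=\max\{\dB(\theta,\theta'),\ \dH(\Lambda(\theta),\Lambda(\theta'))\}.\]
For Reeb graphs put $\dBp:=\dB$. The lifespan term is at most $\dI$, so $\dBp\leq2\,\dI$.

\begin{remark}
For saturated formigrams $\dBp=\dB$. Indeed, the common lifespan contains every bar and, by (B1), is itself a bar. It is compact or unbounded, so it is always matched. Hence an $\eps$-matching puts each of the two lifespans in the $\eps$-neighborhood of the other.
\end{remark}

\section{Stability with constant one}\label{sec:stability}

In this section we remove the factor $2$ from the stability theorem, and we compare $\dU$ with known distances.

\begin{theorem}\label{thm:stability}
Let $G,G'$ be any DGs, with formigrams $\theta,\theta'$. Then
\[\dB(\theta,\theta')\leq\dG(G,G').\]
If $G,G'$ are the Rips graphs of tame DMSs $\gamma,\gamma'$ at a common scale, then $\dB(\theta,\theta')\leq\dM(\gamma,\gamma')$. Moreover $\dBp\leq\dU$ on formigrams and on Reeb graphs.
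\end{theorem}

The proof rests on two lemmas. A \emph{reparametrization} is a nondecreasing piecewise linear map $\rho:\R\to\R$ whose \emph{displacement} $\sup_t|\rho(t)-t|$ is finite. Define $\rho_*G$ by $T_{\rho_*G}(e)=\rho(T_G(e))$. Then $(\rho_*G)(J)=G(\rho^{-1}J)$.

\begin{lemma}\label{lem:reparam}
If $\rho$ has displacement at most $\eps$, then $\dG(G,\rho_*G)\leq\eps$, and the barcodes of $G$ and $\rho_*G$ are $\eps$-matched.
\end{lemma}

\begin{proof}
The first claim is clear. For the second, let $\rho^{-1}(u)=[s,t]$. Then $t\geq a$ if and only if $u\geq\rho(a)$, and $s>a$ if and only if $u>\rho(a)$. The analogous statements hold at a right endpoint $b$. By (B2), a bar with endpoints $a,b$ therefore becomes the bar of the same type with endpoints $\rho(a),\rho(b)$. The new bar is empty only if the old one is non-compact and $\rho(a)=\rho(b)$, and then $b-a\leq2\eps$.
\end{proof}

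\begin{lemma}\label{lem:interpolation}
Let $G,G'$ be DGs over one set with $\dH(T_G(e),T_{G'}(e))\leq\eps$ for all $e$. There are DGs $G^s$, for $s\in[0,1]$, with $G^0=G$, $G^1=G'$ and $\dG(G^s,G^{s'})\leq\eps|s-s'|$. Moreover, there are $0=s_0<\dots<s_n=1$ such that, for each $i$, one of $G^{s_{i-1}},G^{s_i}$ is the image of the other under a reparametrization of displacement at most $\eps(s_i-s_{i-1})$.
\end{lemma}

\begin{proof}
Fix $e$. For each component $A$ of $T_G(e)$ and each component $A'$ of $T_{G'}(e)$ that meets $A^\eps$, form the closed intervals $A\cap(A')^\eps$ and $A'\cap A^\eps$. They are within Hausdorff distance $\eps$. The first members of these pairs cover $T_G(e)$, and the second members cover $T_{G'}(e)$.

Interpolate the finite endpoints of each pair affinely in $s$, and let $T_{G^s}(e)$ be the union of the resulting intervals. A lifespan gives a single pair, and affine interpolation preserves inclusions of intervals. So $G^s$ is a DG. Endpoints move with speed at most $\eps$, which gives the bound on $\dG$.

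The endpoints are finitely many affine functions of $s$. Cut $[0,1]$ into finitely many closed pieces such that their weak order is constant on the interior of each piece. Let $s$ be the midpoint of a piece and $s'$ one of its ends. Sending each endpoint at $s$ to its position at $s'$ is well defined and nondecreasing. This map extends to a reparametrization $\rho$ of displacement at most $\eps|s-s'|$, and $G^{s'}=\rho_*G^s$. Take the ends and midpoints of the pieces as the $s_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Pull back along an optimal tripod. Under Convention \ref{conv:finite}, the first claim follows from Lemmas \ref{lem:reparam} and \ref{lem:interpolation} and the triangle inequality. Appendix \ref{app:limit} removes the convention. The second claim follows from (\ref{eq:chain}). Finally, $\dBp$ is now a pseudometric bounded by $\dG$, so $\dBp\leq\dU$.
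\end{proof}

\begin{example}[Optimality of the constants]\label{ex:constants}
\begin{enumerate}[label=(\roman*)]
\item Consider the two-point DMS with distance $1+\max(0,t)$ and its translate by $\eps$ in time. At scale $1$ their barcodes are $\{\R,(0,\infty)\}$ and $\{\R,(\eps,\infty)\}$. So $\dB=\dG=\dM=\eps$.
\item Let $\theta,\theta'$ be $\R$-saturated over $\{x,y,z\}$, with singleton blocks except as follows. In $\theta$, the blocks $xy$, $xz$, $yz$ occur at times $0$, $2$, $4$. In $\theta'$, the blocks $xy$, $yz$ occur at times $1$, $3$. These formigrams are $1$-interleaved. By (B1), $\theta$ has the bar $(0,4)$, while $\theta'$ has no bounded bar. So $\dB=2$ and $\dI=1$.
\end{enumerate}
\end{example}

The next proposition is proved in Appendix \ref{app:universal}. Its second part is an analogue of the bounds in \cite{BBjF}.

\begin{proposition}\label{prop:universal}
\begin{enumerate}[label=(\roman*)]
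\item On compact connected Reeb graphs, $\dU$ is the universal distance of \cite{BLM}. That is, it is the infimum of $\|f-f'\|_\infty$ over pairs of PL functions on a common compact connected polyhedron that have the given Reeb graphs.
\item On formigrams, $\dI\leq\dU\leq3\,\dI$.
\end{enumerate}
\end{proposition}

\section{Local converses to stability}\label{sec:local}

Section \ref{sec:isometry} proves the local isometry theorem for $\R$-saturated formigrams. Section \ref{sec:erosion} introduces an operation that removes short bars. Section \ref{sec:general} uses it to treat arbitrary summaries.

\subsection{A local isometry theorem}\label{sec:isometry}

\begin{theorem}\label{thm:isometry}
Let $\theta,\theta'$ be $\R$-saturated formigrams with $\dI(\theta,\theta')<\gap(\theta)/4$. Then
\[\dB(\theta,\theta')=\dI(\theta,\theta').\]
The constant $1/4$ cannot be increased.
\end{theorem}

\begin{proof}
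Put $\eps=\dI(\theta,\theta')$. After pulling back, $\theta$ and $\theta'$ are $\eps$-interleaved formigrams over one set. All components are full. Thus by (B1), $|\theta'(J)|$ is the number of bars of $\theta'$ containing $J$, and likewise for $\theta$. For $J\subset J'$ it follows that
\begin{equation}\label{eq:star}
\theta'(J)=\theta'(J')\iff\text{every bar of $\theta'$ containing $J$ contains $J'$.}
\end{equation}
Let $C$ be the set of critical points of $\theta$. In each component of $\R\setminus C$ choose a point $m_i$ at distance more than $2\eps$ from $C$. For $J=[m_i,m_j]$ we have $\theta(J)\leq\theta'(J^\eps)\leq\theta(J^{2\eps})=\theta(J)$. Hence
\begin{equation}\label{eq:mid}
\theta'([m_i,m_j]^\eps)=\theta([m_i,m_j]).
\end{equation}

\emph{Step 1: $\dB\leq\eps$.} We claim that a bar of $\theta'$ longer than $2\eps$ has its finite endpoints in $C^\eps$. By symmetry, suppose that its right endpoint $b$ is finite and not in $C^\eps$. For small $\eta>0$ the bar contains $J=[b-\eps-\eta]^\eps$, and $\theta$ has a constant value $P$ on $[b-\eps-\eta,b+\eps]$. The interleaving gives
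\[\theta'([b-\eta,b])\leq P\leq\theta'(J).\]
So extending $J$ up to $b$ does not change $\theta'(J)$. The bar is open and does not contain $b$, which contradicts (\ref{eq:star}).

Discard the bars of $\theta'$ of length at most $2\eps$, and move each finite endpoint of the others to the nearest point of $C$. A moved bar contains $[m_i,m_j]$ exactly when the original contains $[m_i,m_j]^\eps$. No discarded bar contains $[m_i,m_j]^\eps$. By (\ref{eq:mid}), each $[m_i,m_j]$ therefore lies in as many moved bars as bars of $\theta$. By inclusion--exclusion, these numbers determine a multiset of nonempty open intervals with endpoints in $C\cup\{\pm\infty\}$. So the moved bars form $\barc(\theta)$, and we have an $\eps$-matching.

\emph{Step 2: $\eps\leq\dB$.} Put $\beta=\dB\leq\eps$. The barcodes are finite, so a $\beta$-matching exists. A bar of $\theta'$ that contains a compact interval of length $2\beta$ is longer than $2\beta$. It is thus matched, and its finite endpoints lie in $C^\beta$. By (\ref{eq:star}),
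\begin{equation}\label{eq:free}
\theta'(J)=\theta'(J')\quad\text{if $J\subset J'$, $J$ has length at least $2\beta$, and $(J'\setminus J)\cap C^\beta=\emptyset$.}
\end{equation}
We show that $\theta$ and $\theta'$ are $\beta$-interleaved. Let $(c,c')$ be a component of $\R\setminus C$, possibly unbounded. Let $m$ be its chosen point, and put $P=\theta(m)$ and $W=(c+\beta,c'-\beta)$. Since $[m]^\eps\subset W$, equations (\ref{eq:mid}) and (\ref{eq:free}) give $\theta'(J)=P$ for every compact $J\subset W$ of length at least $2\beta$.

First we check that $\theta'(u)\leq\theta([u]^\beta)$. If $u\in W$, then $\theta'(u)\leq P=\theta(u)$. If $u\in[c]^\beta$ for some $c\in C$, then $\theta'(u)\leq\theta([c]^{2\eps})=\theta(c)\leq\theta([u]^\beta)$.

Next we check that $\theta(t)\leq\theta'([t]^\beta)$. For $t\in(c,c')$, let $J'$ be the convex hull of $[t]^\beta\cup[m]^\beta$. Then $J'\setminus[t]^\beta\subset W$, so by (\ref{eq:free})
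\[\theta'([t]^\beta)=\theta'(J')\geq\theta'([m]^\beta)=P=\theta(t).\]
For $t\in C$, equation (\ref{eq:free}) gives $\theta'([t]^\beta)=\theta'([t]^\eps)\geq\theta(t)$. Hence $\eps\leq\beta$.

The last assertion is shown in the following example.
\end{proof}

\begin{example}\label{ex:radius}
Let $\frac14<\eps<\frac12$. Consider $\R$-saturated formigrams over $\{x,y,z,w\}$ in which every block lies in $\{x,y\}$ or in $\{z,w\}$. In $\theta$, the points $x,y$ are apart exactly on $(0,1)$, and $z,w$ exactly on $(2,\infty)$. In $\theta'$, the points $x,y$ are apart exactly on $(\eps,1-\eps)$, and $z,w$ exactly on $(\frac12-\eps,\frac12+\eps)\cup(2,\infty)$. Then $\gap(\theta)=1$.

Matching $(0,1)$ with $(\frac12-\eps,\frac12+\eps)$ gives $\dB\leq\frac12-\eps<\eps$. On the other hand, a tripod of finite cost respects both the partition $\{xy|zw\}$ and the partition $\{xy|z|w\}$ seen at large times. So it relates $\{z,w\}$ only to $\{z,w\}$. At time $\frac12$ this forces cost at least $\eps$, and the identity tripod attains this cost. So $\dI=\eps>\dB$.
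\end{example}

\subsection{Erosion of dynamic graphs}\label{sec:erosion}

The \emph{span} of a component of $G(\R)$ is the union of the lifespans of its vertices. It is a closed interval. The following construction is a labeled version of truncated smoothing \cite{CMO}.

\begin{lemma}\label{lem:erosion}
Let $\beta>0$, and let $G$ be a DG all of whose spans have length at least $2\beta$. Let $E(t)$ be the union of the full components of $G([t]^\beta)$. Then $E$ is a DG over the same set, and $\dH(T_E(e),T_G(e))\leq\beta$ for every $e$.
\end{lemma}

\begin{proof}
Fix a vertex $x$. Let $U$ be the set of $t\in I_x^\beta$ such that the component of $x$ in $G([t]^\beta)$ contains a vertex alive at $t+\beta$. Define $D$ in the same way with $t-\beta$. There are finitely many simple paths starting at $x$, and each imposes a closed condition on $t$. So $U$ and $D$ are closed.

We have $U\cup D=I_x^\beta$. Otherwise, for some $t$, all lifespans in the component of $x$ would lie inside $(t-\beta,t+\beta)$. That component would be a component of $G(\R)$ whose span is too short.

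Next, $U$ is an initial segment of $I_x^\beta$. Let $t\in U$ and let $t'<t$ lie in $I_x^\beta$. Follow a path in $G([t]^\beta)$ from $x$ to a vertex alive at $t+\beta$, and stop at the first vertex $y$ with $\sup I_y\geq t'+\beta$. Each edge traversed has an end that dies before $t'+\beta$. So it is present at some time in $[t-\beta,t'+\beta)\subset[t']^\beta$. Also $\inf I_y\leq t'+\beta$: this follows from the last edge, or from $t'\in I_x^\beta$ if $y=x$. Hence $y$ is alive at $t'+\beta$, and $t'\in U$. Symmetrically, $D$ is a final segment.

Thus $U\cap D$ is a closed interval, and $T_E(e)=T_G(e)^\beta\cap U\cap D$ for every $e$ containing $x$. If $u\in T_G(e)$, then $x$ is alive at $u$, so $u-\beta\in U$ and $u+\beta\in D$. The closed sets $U$ and $D$ cover $[u]^\beta$, so they meet in it. Hence $T_E(e)$ meets $[u]^\beta$. This proves the bound on $\dH$, and for $e=\{x\}$ it shows that lifespans are nonempty.
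\end{proof}

\subsection{Arbitrary formigrams and Reeb graphs}\label{sec:general}

\begin{theorem}\label{thm:local}
Let $F,F'$ be two Reeb graphs or two formigrams with
\[\dI(F,F')+3\,\dBp(F,F')<\gap(F)/4.\]
This holds, for instance, if $\dI(F,F')<\gap(F)/28$. Then
\[\dBp(F,F')\leq\dU(F,F')\leq3\,\dBp(F,F').\]
Both constants are optimal, for Reeb graphs and for formigrams.
\end{theorem}

\begin{proof}
The left inequality is Theorem \ref{thm:stability}. Let $C$ be the set of critical points of $F$. Fix $\beta>\dBp(F,F')$ with $\dI(F,F')+3\beta<\gap(F)/4$. Every bar of $F'$ that is compact or has length at least $2\beta$ has its finite endpoints in $C^\beta$. In the formigram case, so does every lifespan of $F'$.

Let $G$ be a DG with summary $F'$. Suppose a component of $G(\R)$ has span $[a,b]$ with $b-a<2\beta$. By (B1) applied to that component, $[a,b]$ is a bar. So $a,b\in C^\beta$, and since $4\beta<\gap(F)$ we get $[a,b]\subset C^\beta$. Leave such components unchanged, and apply Lemma \ref{lem:erosion} to the others. We obtain a DG $E$ with $\dG(G,E)\leq\beta$.

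\emph{Step 1: all critical points of the summary of $E$ lie in $C^{2\beta}$.} Let $W$ be a component of $\R\setminus C^\beta$, and consider compact intervals $J\subset W$ of length at least $2\beta$. A bar of $F'$ that contains $J$ has no endpoint in $W$, so it contains $W$. By (B1), the number of full components of $G(J)$ does not depend on $J$.

Let $J\subset J'$ be two such intervals. Every full component of $G(J')$ contains a full component of $G(J)$, because a path in the Reeb graph that crosses $J'$ has a subpath that crosses $J$. The two numbers are equal, so inclusion gives a bijection between the full components of $G(J)$ and those of $G(J')$.

Now let $u\notin C^{2\beta}$, take $\eta>0$ small, and put $J'=[u]^{\beta+\eta}$. The components of each of $E(u-\eta)$, $E(u)$ and $E(u+\eta)$ correspond bijectively, by inclusion, to the full components of $G(J')$. So the inclusions $E(u\pm\eta)\subset E(u)=E([u]^\eta)$ are bijective on components. Hence $u$ is not critical for the Reeb graph of $E$. In the formigram case, the lifespans of $E$ have their finite endpoints in $C^{2\beta}$. The three graphs then have the same vertices, and so the same partition.

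\emph{Step 2: merging critical points.} Choose a reparametrization $\rho$ of displacement at most $2\beta$ that equals $c$ on $[c]^{2\beta}$ for each $c\in C$ and is strictly increasing elsewhere. Let $F''$ be the summary of $\rho_*E$. Its critical points lie in $C$, and $\dU(F',F'')\leq3\beta$. As $\dI\leq\dU$, the summaries $F$ and $F''$ are $\eps$-interleaved for some $\eps<\gap(F)/4$. For formigrams this holds after pulling back.

Choose points $m_i$ as in the proof of Theorem \ref{thm:isometry}. Thickening $J=[m_i,m_j]$ by at most $2\eps$ changes neither $F(J)$ nor $F''(J)$. So on these intervals the interleaving maps are mutually inverse natural isomorphisms. These intervals determine a summary whose critical points lie in $C$. Hence $F\cong F''$ for Reeb graphs, and the two pullbacks are equal for formigrams. In both cases $\dU(F,F'')=0$, so $\dU(F,F')\leq3\beta$. Now let $\beta$ decrease to $\dBp(F,F')$.

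The constant $1$ is attained in Example \ref{ex:constants}(i), and the constant $3$ in the following example.
\end{proof}

\begin{example}\label{ex:three}
Let $\theta$ be the formigram over $\{1,2,3,4\}$ with lifespans $[0,25]$ that equals $\{1234\}$ at time $0$ and $\{1|23|4\}$ afterwards. Let $\theta'$ have lifespans $[1,25]$. It equals $\{12|34\}$ at time $1$, has singleton blocks on $(1,3)$, and equals $\{1|23|4\}$ from time $3$ on. By (B1),
\[\barc(\theta)=\{[0,25],(0,25],(0,25]\},\qquad\barc(\theta')=\{[1,25],(1,25],(1,25],[1,3)\}.\]
So $\dBp=\dB=1$. The formigrams are $3$-interleaved, so Theorem \ref{thm:local} applies to them and to their Reeb graphs. Since $\theta(0)$ is a single block and $\theta'([0]^\eps)$ has two blocks for $1\leq\eps<3$, we get $\dI(\theta,\theta')=\dU(\theta,\theta')=3$. In particular, Theorem \ref{thm:isometry} fails for formigrams that are merely saturated.

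The Reeb graph $R$ of $\theta$ consists of three legs issuing from a vertex $v$ of height $0$. The Reeb graph $R'$ of $\theta'$ is a letter W with a third leg rising from its middle peak, which has height $3$. Suppose $\dU(R,R')<3$. By Proposition \ref{prop:universal}(i) there are Reeb quotient maps $p:Z\to R$ and $p':Z\to R'$ whose height functions differ by less than $3$. Under such maps, preimages of closed connected sets are connected \cite{BLM}.

The set $p'(p^{-1}(v))$ is connected and lies below height $3$. By symmetry, assume that it lies in the left half of the W. Let $A_1$ be the part of the left leg of $R'$ at heights at least $3$. Let $A_2$ be the arc that joins the other two tips of $R'$. Each set $p(p'^{-1}(A_i))$ is connected and avoids $v$, so it contains at most one tip of $R$. But $A_1\cup A_2$ contains all points of height above $22$, so the two sets cover all three tips. This contradiction shows that $\dU(R,R')=3$.
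\end{example}

\begin{corollary}
Let $R,R'$ be compact connected Reeb graphs, where $R$ is not a point and $\dFD(R,R')<\gap(R)/28$. Then $\dFD(R,R')\leq3\,\dB(R,R')$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:local} and Proposition \ref{prop:universal}(i) with the inequalities $\dI\leq\dFD\leq\dU$ \cite{BBjF}.
\end{proof}

In this range the compact bar of $R$ is too long to be left unmatched. So $\dB$ agrees with the distance between extended persistence diagrams for which \cite{CO} proves the factor $22$.

\section{Lengths of paths}\label{sec:length}

Example \ref{ex:three} shows that the factor $3$ persists in arbitrarily small neighborhoods, since the time $25$ can be made arbitrarily large. We now show that the factor disappears when lengths are measured.

The \emph{$d$-length} of a path $\gamma$ is the supremum of $\sum_i d(\gamma(t_{i-1}),\gamma(t_i))$ over all subdivisions. The \emph{intrinsic distance} $\hat d$ is the infimal $d$-length of a $\dI$-continuous path with given ends. We assume no bound on the size of the summaries along a path.

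\begin{theorem}\label{thm:length}
Every $\dI$-continuous path of Reeb graphs, or of formigrams, has the same length for $\dBp$, $\dI$ and $\dU$. Moreover
\[\hat d_{\mathrm B}^{+}=\hat d_{\mathrm I}=\dU.\]
\end{theorem}

We need two lemmas. The first is a version of the classical argument that bounds the measure of the image of a set under a Lipschitz map.

\begin{lemma}\label{lem:measure}
Let $d\leq D$ be pseudometrics on a set that is a countable union of subsets $S_n$, on each of which $d=D$. Then every $D$-continuous path has the same length for $d$ and $D$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a $D$-continuous path on $[0,1]$ with finite $d$-length. Let $\ell(t)$ be the $d$-length of $\gamma|_{[0,t]}$. The function $\ell$ is continuous and nondecreasing; let $\mu$ be its Stieltjes measure. It suffices to show that $D(\gamma(0),\gamma(1))\leq\ell(1)$, since this can then be applied to every subpath.

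The function $h(t)=D(\gamma(0),\gamma(t))$ is finite and continuous. Let $A_n$ be the closure of $\gamma^{-1}(S_n)$. We have $|h(s)-h(t)|\leq|\ell(s)-\ell(t)|$ for $s,t\in\gamma^{-1}(S_n)$, and by continuity also for $s,t\in A_n$.

Put $B_n=A_n\setminus\bigcup_{k<n}A_k$. If $O\supset B_n$ is open and $O'$ is a component of $O$, then $h(B_n\cap O')$ has diameter at most $\mu(O')$. By outer regularity of $\mu$, the Lebesgue outer measure of $h(B_n)$ is at most $\mu(B_n)$. The Borel sets $B_n$ partition $[0,1]$, and their images cover $[0,h(1)]$. Therefore $h(1)\leq\sum_n\mu(B_n)=\ell(1)$.
\end{proof}

\begin{lemma}\label{lem:strata}
The Reeb graphs, and likewise the formigrams up to relabeling, form a countable union of sets on each of which $\dBp=\dI=\dU$.
\end{lemma}

\begin{proof}
The \emph{type} of a summary is the finite zigzag diagram of its values at and between its critical points. There are countably many types. A summary is determined by its type and its critical points $c_1<\dots<c_k$.

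Fix a type, a rational $r>0$, and a rational cube of side $r$ in $\R^k$. Let $S$ be the set of summaries of that type whose gap exceeds $8r$ and whose vector of critical points lies in the cube. These countably many sets cover all summaries. Let $F,F'\in S$ and put $\Delta=\max_i|c_i-c_i'|\leq r$. A reparametrization gives $\dU(F,F')\leq\Delta$. It remains to bound $\dBp$ and $\dI$ from below by $\Delta$. We may assume that $\Delta=c_i'-c_i>0$.

The point $c_i$ is an endpoint of a bar or, in the formigram case, of a lifespan. Indeed, if it is not an endpoint of a lifespan, then the underlying set is constant near $c_i$, so $c_i$ is critical for the Reeb graph. Every non-compact bar is longer than $8r$, and $c_i$ is at distance $\Delta$ from the set of critical points of $F'$. Hence $\dBp(F,F')\geq\Delta$.

Suppose that $F$ and $F'$ are $\eps$-interleaved with $\eps<\Delta$. For formigrams, first pull back; this does not change which arrows of the zigzag are isomorphisms. Put $a=c_i-4r$ and $J=[a,c_i]$. Neither summary has a critical point in $[a]^{2\eps}$, so the interleaving map $F(a)\to F'([a]^\eps)$ is an isomorphism. Also $F'$ has no critical point in $J^\eps$. So the composite
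\[F(a)\longrightarrow F(J)\longrightarrow F'(J^\eps)\]
is an isomorphism. The second arrow is monic, because it is the first factor of the isomorphism $F(J)\to F(J^{2\eps})$. Hence both arrows are isomorphisms.

So the left arrow of $F$ at $c_i$ is an isomorphism. Reversing time and exchanging $F$ with $F'$, the right arrow of $F'$ at $c_i'$ is an isomorphism too. As $F$ and $F'$ have the same type, $c_i$ is not critical. This contradiction gives $\dI(F,F')\geq\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:length}]
By Theorem \ref{thm:local}, $\dU(F,F')\leq6\,\dI(F,F')$ whenever $F'$ is close enough to $F$. So a $\dI$-continuous path is $\dU$-continuous. Apply Lemmas \ref{lem:measure} and \ref{lem:strata} with $D=\dU$, first to $d=\dBp$ and then to $d=\dI$. The three lengths agree, and they are at least the distance $\dU$ between the ends.

Conversely, take any chain in the definition of $\dU$. Lemma \ref{lem:interpolation} turns each link into a continuous path whose $\dU$-length is at most the cost of the link. A pullback is at distance zero from the original, so these paths can be concatenated.
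\end{proof}

\begin{corollary}
\begin{enumerate}[label=(\roman*)]
\item On compact connected Reeb graphs, the intrinsic distances induced by $\dB$, $\dI$ and $\dFD$ all equal the Reeb graph edit distance.
\item On $\R$-saturated formigrams, $\dI\leq\hat d_{\mathrm B}\leq3\,\dI$.
\end{enumerate}
\end{corollary}

\begin{proof}
A continuous path stays within finite distance of its starting point, so it does not leave either class. Use Proposition \ref{prop:universal}. For (i), use also $\dI\leq\dFD\leq\dU$ and the equality of the universal and edit distances \cite{BLM}.
\end{proof}

\section{No efficient global converse}\label{sec:hard}

The bottleneck distance is computable in polynomial time, and by Section \ref{sec:local} it is locally equivalent to the interleaving distance. In this section we show that no polynomial-time distance is globally equivalent to it, unless $P=NP$.

\begin{theorem}\label{thm:hard}
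Fix an integer $K>1$. Given two piecewise linear DMSs, it is NP-hard to distinguish the case $\dM\leq1$ from the case in which the Reeb graphs of their Rips graphs at scale $1$ satisfy $\dI\geq K$.

Consequently, unless $P=NP$, none of $\dM$, $\dG$, $\dU$ and $\dI$ (on formigrams or on Reeb graphs) can be approximated within a constant factor in polynomial time. The same holds for the Gromov--Hausdorff distance between finite metric spaces.
\end{theorem}

We reduce from Label Cover. An instance is a simple bipartite graph with vertices $1,\dots,n$ and edge set $\mathcal E$, where $|\mathcal E|\geq2$, together with maps $\pi_e:\Sigma\to\Sigma$. We write each edge as $e=uv$ with $u$ on the left. A labeling $\sigma$ of the vertices \emph{satisfies} $e$ if $\pi_e(\sigma(u))=\sigma(v)$. By the PCP and parallel repetition theorems \cite{ALMSS,Raz}, there is a fixed finite alphabet $\Sigma$ for which the following two cases are NP-hard to distinguish:
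\begin{itemize}[leftmargin=*]
\item YES: some labeling satisfies all edges.
\item NO: every labeling satisfies less than a $1/K$ fraction of the edges.
\end{itemize}
The passage to sparse solutions of linear equations below is in the spirit of \cite{ABSS}. The comparison of an even structure with an odd one is in the spirit of \cite{CFI}.

\begin{proof}
Extend each $\pi_e$ linearly to $\mathbb F_2^\Sigma$. It preserves the parity of the Hamming weight $|a|$. Let $A_0$ and $A_1$ be the sets of vectors of even and odd weight. In the NO case there is no family $(a_w)$, indexed by the vertices, such that
\begin{equation}\label{eq:sparse}
a_w\in A_1,\qquad|a_w|\leq K,\qquad\pi_e(a_u)=a_v\quad\text{for all }e=uv.
\end{equation}
To see this, choose each $\sigma(w)$ independently and uniformly from the support of $a_w$. Every label in the support of $a_v$ is the image of a label in the support of $a_u$. So each edge is satisfied with probability at least $1/K$.

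\emph{Construction.} Put $M=2K+|\Sigma|+1$. For $p\in\{0,1\}$, let $G_p$ be the DG over $X_p=\{1,\dots,n\}\times A_p\times\mathcal E$ with lifespans $\R$ and the following edges:
\begin{itemize}[leftmargin=*]
\item $(w,a,e)$ is joined to $(w,a,e')$, for $e\neq e'$, during $(-\infty,-wM-|a|]$;
\item $(u,a,e)$ is joined to $(v,\pi_e(a),e)$, for $e=uv$, during $[M,\infty)$.
\end{itemize}
For $x\neq x'$ put $d_p(t)(x,x')=1+\min\{1,\mathrm{dist}(t,T_{G_p}(\{x,x'\}))\}$. All values lie in $[1,2]$, so this is a piecewise linear DMS. Its Rips graph at scale $1$ is $G_p$. The construction has polynomial size because $\Sigma$ is fixed.

\emph{The YES case.} Let $\sigma$ satisfy all edges, and let $\mathbf 1_{\sigma(w)}$ denote a unit vector. The bijection
\[(w,a,e)\mapsto(w,a+\mathbf 1_{\sigma(w)},e)\]
from $X_0$ to $X_1$ preserves edges of the second kind and changes each weight by $1$. So it translates each distance function by at most $1$ in time, and $\dM\leq1$.

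\emph{The NO case.} Suppose that the Reeb graphs are $K$-interleaved. No edge is present during $[0]^{2K}$, so the interleaving maps at time $0$ give a bijection $\phi:X_0\to X_1$ and its inverse. By naturality, if $0\in J$ and $x,x'$ are connected in $G_0(J)$, then $\phi(x),\phi(x')$ are connected in $G_1(J^K)$. The same holds for $\phi^{-1}$.

Take $J=[-s,0]$. For large $s$, the components are the classes $\{(w,a)\}\times\mathcal E$, and such a class first becomes connected at $s=wM+|a|$. So $\phi$ maps the class of $(w,0)$ onto the class of some $(w',a_w)$ with $\bigl|w'M+|a_w|-wM\bigr|\leq K$. This forces $w'=w$ and $|a_w|\leq K$.

Now let $e=uv$. The points $(u,0,e)$ and $(v,0,e)$ are adjacent in $G_0([0,M])$. So their images $(u,a_u,e_1)$ and $(v,a_v,e_2)$ are connected in $G_1([-K,M+K])$. That graph has only edges of the second kind, and each of its nontrivial components is a star associated with a single edge of $\mathcal E$. Hence $e_1=e_2=e$ and $\pi_e(a_u)=a_v$. We have found a solution of (\ref{eq:sparse}), a contradiction. So $\dI\geq K$.

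Each distance in the statement lies between $\dI$ on Reeb graphs and $\dM$, and $K$ is arbitrary. This proves their inapproximability.

\emph{The Gromov--Hausdorff distance.} Recall that it is half the least distortion of a correspondence. Put $L=(n+2)M$ and $Y_p=\{1,\dots,n\}\times A_p\times\{0,1\}$. Define the distance between distinct points of $Y_p$ to be
\begin{itemize}[leftmargin=*]
\item $L+(w+1)M+|a|$ between $(w,a,0)$ and $(w,a,1)$;
\item $L+M$ between $(u,a,i)$ and $(v,\pi_e(a),j)$, for $e=uv$;
\item $L$ otherwise.
\end{itemize}
These values lie in $[L,2L]$, so they define a metric. In the YES case, adding $\mathbf 1_{\sigma(w)}$ gives a bijection of distortion at most $1$.

Conversely, a correspondence of distortion at most $K<L$ is a bijection. It must send the pair $\{(w,0)\}\times\{0,1\}$ to a pair $\{(w,a_w)\}\times\{0,1\}$ with $|a_w|\leq K$. It cannot send a distance $L+M$ to a distance $L$, so $\pi_e(a_u)=a_v$ for all $e=uv$. This is again a solution of (\ref{eq:sparse}). So in the NO case every correspondence has distortion greater than $K$.
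\end{proof}

\begin{remark}
Kim and M\'emoli ask for a bottleneck-type distance between persistence clustergrams or between maximal group diagrams. Both diagrams can be computed in polynomial time. The proof above uses only a bounded window of time, so it also applies to formigrams with bounded support. Hence, unless $P=NP$, no such distance can be both computable in polynomial time and bi-Lipschitz equivalent to $\dI$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The map from dynamic graphs to barcodes is $1$-Lipschitz. On $\R$-saturated formigrams, the barcode gives the exact interleaving distance from a formigram to any other within a quarter of its gap. On Reeb graphs, and on formigrams together with their lifespans, it preserves the lengths of all paths and locally loses at most a factor $3$.

Some questions remain open. The factor $3$ is sharp for $\dU$, but we have not determined the best local constants for $\dI$ and $\dFD$ on Reeb graphs. We do not know whether Theorem \ref{thm:length} holds for summaries with infinitely many critical points. Finally, Theorem \ref{thm:hard} does not cover merge trees or ultrametric spaces.

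\appendix
\section{Details and proofs}\label{sec:details}

\subsection{Theorem \ref{thm:stability} for locally finite critical sets}\label{app:limit}

Let $G,G'$ be DGs over one set with $\dH(T_G(e),T_{G'}(e))\leq\eps$ for all $e$. Put $\kappa_N(t)=\max(-N,\min(t,N))$, and define $G_N$ by $T_{G_N}(e)=\kappa_N(T_G(e))$. Define $G'_N$ likewise. These DGs satisfy Convention \ref{conv:finite}, and they obey the same bound on $\dH$ because $\kappa_N$ is $1$-Lipschitz. So their barcodes admit an $\eps$-matching $\sigma_N$.

The DGs $G_N$ and $G$ agree over $(-N,N)$. We can therefore identify their bars that meet $(-N,N)$, in a way that preserves intersections with $(-N,N)$. Do the same for $G'$.

Fix a bar $B$ of $G$ or $G'$ and a point $t\in B$. For large $N$, the partner of $B$ under $\sigma_N$, if there is one, meets $[t]^{\eps+1}$. It is thus one of finitely many bars. There are countably many bars in all. By a diagonal argument, along some subsequence every bar is eventually unmatched or eventually has a fixed partner.

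This defines a partial bijection. A bounded bar is unaffected by $\kappa_N$ for large $N$, and an infinite endpoint is replaced by $\pm N$. So matched bars have endpoints of the same type within $\eps$, and unmatched bars are non-compact of length at most $2\eps$. \qed

\subsection{Proof of Proposition \ref{prop:universal}}\label{app:universal}

(i) Let $\delta$ denote the infimum in the statement. It is a pseudometric by \cite{BLM}. Let $f,f'$ be simplexwise linear on a finite connected complex. Define a DG $G_f$ over the set of closed simplices by $T_{G_f}(\{\sigma,\tau\})=f(\sigma\cap\tau)$. Each set $\sigma\cap f^{-1}(J)$ is convex, so $G_f$ has the same Reeb graph as $f$. Also $\dG(G_f,G_{f'})\leq\|f-f'\|_\infty$. Hence $\dU\leq\delta$.

Conversely, let $G$ have a compact connected Reeb graph $R$ with height function $f$. Every DG at finite distance from $G$ also has a compact connected Reeb graph. The Reeb graph of $\rho_*G$ is that of the function $\rho\circ f$ on $R$. So its $\delta$-distance from $R$ is at most the displacement of $\rho$. By Lemma \ref{lem:interpolation}, $\delta$ is bounded by $\dG$. Hence $\delta\leq\dU$.

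(ii) After pulling back, let $\theta,\theta'$ be $\eps$-interleaved formigrams of DGs $G,G'$ over one set. Define DGs $H,H'$ by
\[T_H(e)=T_G(e)^\eps\cup T_{G'}(e),\qquad T_{H'}(e)=T_{G'}(e)^\eps\cup T_G(e).\]
Then $\dG(H,H')\leq\eps$. Since $\theta'(t)\leq\theta([t]^\eps)$, the formigram of $H$ is $t\mapsto\theta([t]^\eps)$. This is also the formigram of the DG $e\mapsto T_G(e)^\eps$, which is within $\eps$ of $G$. The same holds for $H'$ and $G'$. We obtain a chain of three links from $\theta$ to $\theta'$, each of cost at most $\eps$. \qed

\end{document}
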